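\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[The length of toric codes]{Square grids minimizing the length of toric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cellular decomposition of the torus has at least $dd^*$ edges, where $d$ and $d^*$ are the lengths of the shortest non-contractible cycles in the graph and in its dual. Equality is characterized by a harmonic map to a flat torus. As a consequence, the rotated toric codes with parameters $[[D^2,2,D]]$ for even $D$ and $[[D^2+1,2,D]]$ for odd $D$ have the fewest qubits among all toric codes of distance $D$. No bound on the degrees of vertices or faces is assumed.
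\end{abstract}

\maketitle

\section{Introduction}

Consider a torus $S$ with a cellular decomposition $G=(V,E,F)$ and its dual decomposition $G^*$. Loops and multiple edges are allowed, and vertices and faces may have any degree. We write $d$ for the \emph{systole} of $G$, the least number of edges in a non-contractible cycle, and $d^*$ for the systole of $G^*$. We compare $|E|$ with the product $dd^*$ from three points of view. \medskip

\noindent\textbf{Toric codes.} Kitaev's construction \cite{Kitaev} places a qubit on each edge, an $X$-check on each vertex and a $Z$-check on each face. The resulting quantum code has length $n=|E|$ and encodes two qubits. Its distances for the two types of errors are $d_Z=d$ and $d_X=d^*$, and its distance is $D=\min(d,d^*)$.

The shortest known examples come from the rotated square grid $Q$. Its vertices are the points $(x,y)\in\mathbb{Z}^2$ with $x+y$ even, and its edge vectors are $(\pm1,\pm1)$. Suitable quotients of $Q$ give codes of length $D^2$ for even $D$ and $D^2+1$ for odd $D$ \cite{BM1,BM2}. They are the best quotients of the square grid and are customarily called optimal \cite{AGS,BM2}. However, that comparison leaves out all irregular decompositions. \smallskip

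\noindent\textbf{Question A:} Is there a cellular decomposition of the torus that achieves the same distance with fewer edges? \medskip

\noindent\textbf{Disjoint cycles.} In a network with two terminals, the length of a shortest path between them times the size of a minimum cut is at most the number of edges \cite{MS}. The reason is that Menger's theorem supplies enough edge-disjoint paths. On the projective plane and the Klein bottle, theorems of Lins \cite{Lins} and Schrijver \cite{SchKlein} do the same for one-sided cycles. On the torus, the analogous statement for the cycles that are odd with respect to a given cohomology class is false (see Example \ref{ex:K5}). One can still ask for a packing in which all non-contractible cycles are allowed. \smallskip

\noindent\textbf{Question B:} Does $G^*$ always carry a fractional packing of non-contractible cycles with total weight $d$? \medskip

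\noindent\textbf{Harmonic maps with diagonal edges.} For even integers $0\le t<a$, the lattice
\[
\Lambda_{a,t}:=\mathbb{Z}\,(a,0)+\mathbb{Z}\,(t,a)
\]
acts on $Q$ by translations. Let $\tilde V$ be the vertex set of the universal cover of $G$, and let $h:\tilde V\to\mathbb{R}^2$ be equivariant with respect to an isomorphism $\pi_1(S)\to\Lambda_{a,t}$. We call $h$ a \emph{diagonal harmonic map} to $\mathbb{R}^2/\Lambda_{a,t}$ if every vertex is the barycenter of its neighbors, half of the edges of $G$ have edge vector $\pm(1,1)$, and the other half have edge vector $\pm(1,-1)$. The basic example is the grid $Q/\Lambda_{a,t}$ itself. These maps turn out to describe all the extremal decompositions.

\begin{theorem}\label{thm}
Every cellular decomposition $G=(V,E,F)$ of the torus satisfies
\begin{equation}\label{eq:main}
|E|\ \ge\ d\,d^*.
\end{equation}
Moreover, the following statements are equivalent:
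\begin{enumerate}[(i)]
\item Equality holds in \eqref{eq:main}.
\item $G$ has a diagonal harmonic map to $\mathbb{R}^2/\Lambda_{a,t}$ for some even integers $0\le t<a$.
\end{enumerate}
In this case $a=d$, and both $d$ and $d^*$ are even. If all vertices and faces have degree at least $3$, the two statements are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $G$ is isomorphic to $Q/\Lambda_{a,t}$ for some even integers $0\le t<a$.
\end{enumerate}
\end{theorem}

The parity condition in the theorem accounts for the extra qubit at odd distance. Thus Question A has a negative answer for every $D$.

\begin{corollary}\label{cor:code}
The least length of a toric code of distance $D$, over all cellular decompositions of the torus, is $D^2$ if $D$ is even and $D^2+1$ if $D$ is odd.
\end{corollary}

The answer to Question B is positive, and the packing can be taken half-integral.

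\begin{theorem}\label{thm:packing}
If the graph of $G$ is bipartite, then $G^*$ contains $d$ pairwise edge-disjoint non-contractible cycles. For arbitrary $G$, there are $2d$ non-contractible cycles of $G^*$, not necessarily distinct, that use each edge at most twice.
\end{theorem}

Both theorems are proved by working with the periods of closed discrete $1$-forms. We find two forms bounded by $1$ whose sum and difference have periods in integral directions. The level curves of the sum and of the difference are the cycles to be packed.

Inequality \eqref{eq:main} also holds on all but finitely many other closed surfaces. It further gives sharp bounds for codes defined by a condition on their checks, with no reference to a surface (see Section \ref{sec:other}).

\subsection{Related work}

Bounds of the form $D^2\le Cn$ are known for codes that are local in the plane \cite{BT} and for surface codes with bounded degrees \cite{Delfosse,Fetaya,Wang}. In these results $C$ depends on the range or the weight of the checks, and its best value is not determined. For quotients of the square grid, the problem reduces to the geometry of planar lattices and has been studied in detail \cite{AGS,BM1,BM2,SY}. To our knowledge, the sharp bound for arbitrary decompositions of the torus is new, even when the degrees are bounded.

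Lehman \cite{Lehman} showed that width--length inequalities are equivalent to fractional packing statements. On the torus, the closest result is due to Schrijver \cite{SchTorus}, who associated a norm on homology with an embedded graph. He proved that a toroidal graph of face-width $r$ has $\lfloor 3r/4\rfloor$ disjoint non-contractible cycles, and that the factor $3/4$ is best possible. Such cycles lie in a single homotopy class, and in our setting this method gives \eqref{eq:main} with a factor $3/4$. We remove the loss by using two classes whose cycles cross. A criterion for packing curves in prescribed classes on the torus was given by Frank and Schrijver \cite{FS}. Here the main point is the choice of the classes.

The description of the dual unit ball of the norm by bounded $1$-forms appears in related forms in \cite{CD,SchTorus}. Passing to the sum and the difference of two forms is a device from the theory of two-commodity flows and cuts \cite{Sakarovitch,Seymour}. A continuous relative of \eqref{eq:main}, involving one metric instead of two, is Sabourau's systolic inequality for Finsler tori \cite{Sabourau}.

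\section{Discrete 1-forms and their periods}\label{sec:forms}

We fix an orientation of $S$. An oriented edge $e$ has tail $e_-$ and head $e_+$. A \emph{$1$-form} $\omega$ assigns to each oriented edge a real number $\omega_e$, which changes sign when the edge is reversed. We write
\[
\|\omega\|_1=\sum_{e\in E}|\omega_e|,\qquad \|\omega\|_\infty=\max_{e\in E}|\omega_e|,\qquad \langle\omega,\phi\rangle=\sum_{e\in E}\omega_e\phi_e .
\]
The differential of a function $g$ on the vertices is $(\delta g)_e=g(e_+)-g(e_-)$.

A $1$-form is \emph{closed} if it sums to zero around each face. It then has a primitive on $\tilde V$, and summation along closed walks defines a linear functional $\alpha$ on $H_1(S,\mathbb{R})$, called its \emph{periods}. Given a basis $\gamma_1,\gamma_2$ of $H_1(S,\mathbb{Z})$, we identify $\alpha$ with $(\alpha(\gamma_1),\alpha(\gamma_2))\in\mathbb{R}^2$.

A $1$-form $\phi$ is \emph{co-closed} if it sums to zero over the oriented edges leaving each vertex. It is then a real $1$-cycle and has a class $[\phi]\in H_1(S,\mathbb{R})$. If $\omega$ is closed with periods $\alpha$, we have
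\begin{equation}\label{eq:pairing}
\langle\omega,\phi\rangle=\alpha([\phi]).
\end{equation}
A form that is both closed and co-closed is \emph{harmonic}. By \eqref{eq:pairing}, a harmonic form with zero periods vanishes.

Transferring the values of $\phi$ to the dual edges gives a $1$-form $*\phi$ on $G^*$. This operation exchanges closed and co-closed forms. If $\phi$ is co-closed, the periods of $*\phi$ are the intersection numbers with $[\phi]$. The intersection form is unimodular, so the periods of $*\phi$ are integral, or primitive integral, exactly when $[\phi]$ is.

We shall use the following rounding. Let $\omega$ be closed with periods in $\mathbb{Z}^2$, and let $f:\tilde V\to\mathbb{R}$ be a primitive. For $u\in[0,1)$ put
\begin{equation}\label{eq:round}
\omega^u:=\delta\lfloor f+u\rfloor .
\end{equation}
Deck transformations change $f$ by integers. Hence $\omega^u$ is an integer-valued closed form on $G$ with the same periods as $\omega$. On each edge it satisfies
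\begin{equation}\label{eq:average}
\omega^u_e\in\{\lfloor\omega_e\rfloor,\lceil\omega_e\rceil\},\qquad \int_0^1|\omega^u_e|\,\mathrm{d}u=|\omega_e|.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $\omega$ be a closed $1$-form on $G$.
\begin{enumerate}[(a)]
\item If the periods of $\omega$ are nonzero, then the support of $*\omega$ contains a non-contractible cycle of $G^*$.
\item If the periods of $\omega$ are $sv$ with $s\ge0$ and $v\in\mathbb{Z}^2\setminus\{0\}$, then $\|\omega\|_1\ge sd^*$.
\item If equality holds in (b) and $\omega$ vanishes on no edge, then $\sgn\omega$ is co-closed.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the form $*\omega$ is a real $1$-cycle of $G^*$ with nonzero class. It is a linear combination of simple cycles in its support, and one of these must have nonzero class.

For (b) we may assume $s=1$. By (a), each form $\omega^u$ is nonzero on at least $d^*$ edges, so $\|\omega^u\|_1\ge d^*$. Integrating over $u$ and using \eqref{eq:average} gives the claim.

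For (c), take any $g:V\to\mathbb{R}$. The form $\omega+\varepsilon\,\delta g$ has the same periods as $\omega$, and for small $\varepsilon$ of either sign
\[
\|\omega+\varepsilon\,\delta g\|_1=sd^*+\varepsilon\langle\sgn\omega,\delta g\rangle .
\]
By (b) the last pairing vanishes. Since $g$ is arbitrary, $\sgn\omega$ is co-closed.
\end{proof}

\section{A parallelogram in the period space}\label{sec:parallelogram}

We now determine which periods occur for closed forms bounded by $1$. Consider the quotient norm on $H_1(S,\mathbb{R})$ given by
\[
N(z):=\min\{\|\phi\|_1 : \phi\text{ is co-closed and }[\phi]=z\}.
\]

\begin{proposition}\label{prop:norm}
The minimum of $N$ over the nonzero integral classes is $d$. For every linear functional $\alpha$ on $H_1(S,\mathbb{R})$,
\begin{equation}\label{eq:dualnorm}
\min\{\|\omega\|_\infty:\omega\text{ is closed with periods }\alpha\}=\max_{z\ne0}\frac{|\alpha(z)|}{N(z)}.
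\end{equation}
\end{proposition}

\begin{proof}
If $[\phi]$ is nonzero and integral, Proposition \ref{prop:lower}(b) applied to $*\phi$ on $G^*$ gives $\|\phi\|_1\ge d$. A shortest non-contractible cycle of $G$ attains this value.

The left side of \eqref{eq:dualnorm} is at least the right side by \eqref{eq:pairing}. Conversely, the right side is the norm of the functional $\phi\mapsto\alpha([\phi])$ on the co-closed forms equipped with $\|\cdot\|_1$. By the Hahn--Banach theorem, it extends with the same norm to a functional $\langle\omega,\cdot\rangle$ on all $1$-forms. Evaluating on closed walks shows that $\omega$ is closed and has periods $\alpha$.
\end{proof}

Fix an integral class $z_0$ with $N(z_0)=d$. It is primitive by minimality. We call a linear functional $\alpha$ a \emph{calibration} of $z_0$ if $|\alpha|\le N$ and $\alpha(z_0)=d$. Calibrations exist since $N$ is a norm. The next proposition is the key step. It says that in a suitable basis, one period of a calibration can be reversed.

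\begin{proposition}\label{prop:key}
Let $\alpha$ be a calibration of $z_0$. There is a basis $\gamma_1,\gamma_2$ of $H_1(S,\mathbb{Z})$ with $\gamma_1+\gamma_2=z_0$ in which
\[
\alpha=(s,t),\qquad s>0,\quad t\ge0,\quad s+t=d,
\]
and the functional $\beta:=(s,-t)$ satisfies $|\beta|\le N$. Furthermore, at least one of the following holds:
\begin{enumerate}[(a)]
\item The functional $(d,0)$ is bounded in absolute value by $N$.
\item We have $t>0$ and $|\beta(z)|<N(z)$ for all $z\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Complete $z_0$ to a basis by a class $\gamma_1$. After adding a multiple of $z_0$ to $\gamma_1$, we have $0<\alpha(\gamma_1)\le d$. Put $\gamma_2=z_0-\gamma_1$. Then $\alpha$ has the required form.

Write $N(A,B)$ for $N(A\gamma_1+B\gamma_2)$. We know that
\[
N(1,1)=d,\qquad N(1,0)\ge d,\qquad N(0,1)\ge d.
\]
For real numbers $A,B\ge0$, the triangle inequality gives
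\begin{align*}
N(A,-B)&\ge (A+B)\,N(1,0)-B\,N(1,1)\ge Ad,\\
N(A,-B)&\ge (A+B)\,N(0,1)-A\,N(1,1)\ge Bd.
\end{align*}
Therefore
\begin{align}
N(A,-B)&\ge d\max(A,B)\ge sA+tB=|\beta(A,-B)|,\label{eq:opposite}\\
N(A,B)&\ge \alpha(A,B)=sA+tB\ge|sA-tB|=|\beta(A,B)|.\label{eq:same}
\end{align}
Up to sign every class is of one of these two kinds, so $|\beta|\le N$.

If $t=0$, then $\alpha=(d,0)$ and (a) holds. Suppose $t>0$. The last inequality in \eqref{eq:same} is strict when $A,B>0$. The second inequality in \eqref{eq:opposite} is strict when $A\ne B$, which includes the coordinate axes. Thus (b) holds unless $N(1,-1)=d$.

In that remaining case, the convex function $y\mapsto N(1,y)$ equals $d$ at $y=\pm1$ and is at least $d$ at $y=0$. It is then constant on $[-1,1]$, so $d$ is its minimum on $\mathbb{R}$. Hence $N(A,B)\ge d|A|$ for all real $A,B$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thm}}

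We begin with the inequality.

\begin{proposition}\label{prop:ineq}
Every cellular decomposition of the torus satisfies $|E|\ge dd^*$.
\end{proposition}

\begin{proof}
Take $\alpha=(s,t)$ and $\beta=(s,-t)$ as in Proposition \ref{prop:key}. By \eqref{eq:dualnorm}, they are the periods of closed forms $\omega$ and $\omega'$ with $\|\omega\|_\infty\le1$ and $\|\omega'\|_\infty\le1$. The forms
\begin{equation}\label{eq:xieta}
\xi:=\frac{\omega+\omega'}{2},\qquad \eta:=\frac{\omega-\omega'}{2}
\end{equation}
have periods $s\,(1,0)$ and $t\,(0,1)$. On each edge, $|\xi_e|+|\eta_e|=\max(|\omega_e|,|\omega'_e|)$. Proposition \ref{prop:lower}(b) now gives
\begin{equation}\label{eq:chain}
|E|\ \ge\ \sum_{e\in E}\max(|\omega_e|,|\omega'_e|)\ =\ \|\xi\|_1+\|\eta\|_1\ \ge\ sd^*+td^*\ =\ dd^*,
\end{equation}
as claimed.
\end{proof}

To study equality, we first treat the decompositions for which one form suffices.

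\begin{definition}
The decomposition $G$ is \emph{cylindrical} if it has a closed form $\omega$ with $\|\omega\|_\infty\le1$ whose periods are $d$ times a primitive integral vector. The same definition applies to $G^*$ with $d^*$ in place of $d$.
\end{definition}

\begin{proposition}\label{prop:cyl}
Suppose $|E|=dd^*$ and $G$ is cylindrical. Then $d$ is even, and $G$ has a diagonal harmonic map to $\mathbb{R}^2/\Lambda_{d,t}$ for some even integer $0\le t<d$. Moreover, $G^*$ is cylindrical.
\end{proposition}

\begin{proof}
Choose a basis $\gamma_1,\gamma_2$ in which the given form $\omega$ has periods $(0,d)$. By Proposition \ref{prop:lower}(b),
\[
|E|\ge\|\omega\|_1\ge dd^*=|E|.
\]
So $\omega$ takes only the values $\pm1$, and it is harmonic by Proposition \ref{prop:lower}(c).

Since $N(\gamma_1)\ge d$, some linear functional bounded by $N$ takes the value $d$ at $\gamma_1$. By \eqref{eq:dualnorm}, there is a closed form $\omega'$ with $\|\omega'\|_\infty\le1$ and periods $(d,t)$ for some real $t$. Adding a multiple of $\gamma_1$ to $\gamma_2$, we arrange that $0\le t<d$. This does not change the periods of $\omega$.

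For $x,\lambda\in[-1,1]$ we have
\[
(1+\lambda x)^2-(x+\lambda)^2=(1-x^2)(1-\lambda^2).
\]
Taking $x=\omega_e\omega'_e$, we obtain
\begin{equation}\label{eq:edgewise}
|\omega'_e+\lambda\omega_e|\le1+\lambda\,\omega_e\omega'_e,
\end{equation}
with strict inequality if $|\lambda|<1$ and $|\omega'_e|<1$.

Suppose that $\lambda\in[-1,1]$ and that $m:=\lambda+t/d$ is an integer. Then $\omega'+\lambda\omega$ has periods $d\,(1,m)$. Proposition \ref{prop:lower}(b) and \eqref{eq:edgewise} give
\begin{equation}\label{eq:squeeze}
|E|=dd^*\le\|\omega'+\lambda\omega\|_1\le|E|+\lambda\langle\omega,\omega'\rangle.
\end{equation}
There is such a $\lambda$ in $(0,1]$ and another in $[-1,0)$. Hence
\begin{equation}\label{eq:orth}
\langle\omega,\omega'\rangle=0.
\end{equation}
Now take $\lambda=-t/d$, so that $|\lambda|<1$. Equality holds throughout \eqref{eq:squeeze}, and therefore in \eqref{eq:edgewise} for every edge. It follows that $\omega'$ takes only the values $\pm1$. The form $\omega'+\lambda\omega$ then vanishes nowhere and has sign $\omega'$. By Proposition \ref{prop:lower}(c), the form $\omega'$ is harmonic.

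Let $h:\tilde V\to\mathbb{R}^2$ be a primitive of $(\omega',\omega)$. Its periods along $\gamma_1$ and $\gamma_2$ are $(d,0)$ and $(t,d)$, and its edge vectors are $(\pm1,\pm1)$. Any sum of such vectors has integer coordinates of equal parity, so $d$ and $t$ are even. Each vertex is the barycenter of its neighbors because both forms are co-closed. By \eqref{eq:orth}, each of the two diagonal directions is taken by half of the edges. Thus $h$ is a diagonal harmonic map.

Finally, write $[\omega']=A\gamma_1+B\gamma_2$. Equation \eqref{eq:pairing} gives
\[
dB=\langle\omega,\omega'\rangle=0,\qquad dA+tB=\langle\omega',\omega'\rangle=dd^*.
\]
Hence $[\omega']=d^*\gamma_1$, and the form $*\omega'$ shows that $G^*$ is cylindrical.
\end{proof}

\begin{proposition}\label{prop:allcyl}
If $|E|=dd^*$, then $G$ is cylindrical.
\end{proposition}

\begin{proof}
Suppose it is not. By \eqref{eq:dualnorm}, alternative (a) of Proposition \ref{prop:key} fails, so (b) holds. In the proof of Proposition \ref{prop:ineq} we then have $s,t>0$, and we can choose $\omega'$ with $\|\omega'\|_\infty<1$. Equality in \eqref{eq:chain} forces
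\[
|\omega_e|=1\ \text{ for all } e\in E,\qquad \|\xi\|_1=sd^*,\qquad \|\eta\|_1=td^*.
\]
The forms $\xi$ and $\eta$ vanish nowhere and both have sign $\omega$. So $\omega$ is co-closed by Proposition \ref{prop:lower}(c). Writing $[\omega]=A\gamma_1+B\gamma_2$, we get from \eqref{eq:pairing}
\[
sA=\langle\xi,\omega\rangle=sd^*,\qquad tB=\langle\eta,\omega\rangle=td^*.
\]
Thus $[\omega]=d^*z_0$, and $*\omega$ shows that $G^*$ is cylindrical. Proposition \ref{prop:cyl} applied to $G^*$ now implies that $G$ is cylindrical, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The inequality is Proposition \ref{prop:ineq}. The implication (i) $\implies$ (ii) follows from Propositions \ref{prop:cyl} and \ref{prop:allcyl}. They also show that $d$ is even, and applied to $G^*$ they show that $d^*$ is even.

We next prove (ii) $\implies$ (i). Identify $H_1(S,\mathbb{Z})$ with $\Lambda_{a,t}$. Every nonzero $(p,q)\in\Lambda_{a,t}$ satisfies $\max(|p|,|q|)\ge a$. Since the edge vectors are $(\pm1,\pm1)$, we get $d\ge a$.

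Let $(\omega',\omega)$ be the differential of $h$. Both forms are harmonic with values $\pm1$, and $\langle\omega,\omega'\rangle=0$. By \eqref{eq:pairing}, their classes in $\Lambda_{a,t}\otimes\mathbb{R}=\mathbb{R}^2$ are
\[
[\omega']=(|E|,0),\qquad [\omega]=(0,|E|).
\]
The lattice has covolume $a^2$. Hence the sums of $*\omega'$ and $*\omega$ along a cycle of $G^*$ with class $(p,q)\ne0$ have absolute values $|q|\,|E|/a^2$ and $|p|\,|E|/a^2$. Such a cycle has at least $|E|/a$ edges, so $d^*\ge|E|/a$. Together with \eqref{eq:main}, this gives $|E|=dd^*$ and $d=a$.

The implication (iii) $\implies$ (ii) is immediate. For the converse, assume (ii) and that all degrees are at least $3$. The existence of a harmonic form with values $\pm1$ shows that all vertex and face degrees are even, hence at least $4$. Thus $|V|\le|E|/2$ and $|F|\le|E|/2$. Since $|V|+|F|=|E|$, every degree is exactly $4$. Realizing the faces as congruent squares makes $S$ a flat torus. We may therefore identify the universal cover of $G$ with $Q$, with deck transformations acting by translations.

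The differentials $\delta x$ and $\delta y$ of the coordinates on $Q$ are harmonic and have independent periods, so they span the harmonic forms. A combination $p\,\delta x+q\,\delta y$ has values $\pm1$ only if $|p+q|=|p-q|=1$, that is, only if it is $\pm\delta x$ or $\pm\delta y$. As $\omega$ and $\omega'$ are orthogonal, $h$ is a symmetry of $Q$ up to translation. It induces an isomorphism $G\cong Q/\Lambda_{a,t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:code}]
A non-contractible simple cycle on the torus has a primitive class, so it is nontrivial modulo $2$. The distance of the code is therefore $D=\min(d,d^*)$. Theorem \ref{thm} gives $|E|\ge dd^*\ge D^2$, and the first inequality is strict if $D$ is odd.

For completeness we recall the examples attaining the bound \cite{BM1,BM2}. If $\Lambda$ is a lattice of translations of $Q$, the number of edges of $Q/\Lambda$ is the covolume of $\Lambda$. The graph distance on $Q$ is the maximum norm, and the dual of $Q$ is a translate of $Q$. So both systoles equal the least maximum norm of a nonzero vector of $\Lambda$.

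For even $D$, take $\Lambda=\Lambda_{D,0}$. For odd $D$, take
\[
\Lambda=\mathbb{Z}\,(D,1)+\mathbb{Z}\,(-1,D),
\]
which has covolume $D^2+1$. Its generators and their negatives have maximum norm $D$. All other nonzero vectors have Euclidean length at least $\sqrt{2(D^2+1)}$, hence maximum norm greater than $D$.
\end{proof}

\begin{remark}
Theorem \ref{thm} implies a weighted version of itself. For $\ell,c:E\to\mathbb{R}_{>0}$, let $d_\ell$ be the systole of $G$ with edge lengths $\ell$, and let $d^*_c$ be the systole of $G^*$ with edge lengths $c$. Then
\[
\sum_{e\in E}\ell_ec_e\ \ge\ d_\ell\,d^*_c .
\]
For integer weights, replace each edge $e$ by $c_e$ parallel paths of length $\ell_e$ and apply \eqref{eq:main}. The general case follows by scaling and continuity.

The same replacement with constant weights $p,q$, applied to the four edges of $Q/\Lambda_{2,0}$, gives $d=2p$, $d^*=2q$ and $|E|=4pq$. Hence the pairs $(d,d^*)$ for which equality occurs are exactly the pairs of positive even integers.
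\end{remark}

\section{Disjoint cycles from integral 1-forms}

When $G$ is bipartite, the two forms in \eqref{eq:xieta} can be chosen with disjoint supports.

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Assume first that $G$ is bipartite. Let $\sigma$ be the differential of the indicator function of one color class. It is a closed form with zero periods and values $\pm1$.

Let $\mathcal{P}$ be the polytope of closed forms with $\|\omega\|_\infty\le1$. The map $\omega\mapsto *(\omega+\sigma)/2$ identifies $\mathcal{P}$ with the set of circulations in $G^*$ whose value on each edge lies between $0$ and $\sigma_e$. A circulation polytope with integer bounds has integral vertices. Thus the vertices of $\mathcal{P}$ are forms with values $\pm1$.

Choose a vertex $\omega$ of $\mathcal{P}$ that maximizes the period along $z_0$. By \eqref{eq:dualnorm} and the existence of a calibration, this maximum is $d$. So the periods of $\omega$ form a calibration, and Proposition \ref{prop:key} writes them as $(s,t)$. The numbers $s$ and $t$ are even integers, because every closed walk in $G$ has even length.

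By Proposition \ref{prop:key} and \eqref{eq:dualnorm}, there is $\omega'\in\mathcal{P}$ with periods $(s,-t)$. The form $\zeta=(\omega'+\sigma)/2$ has integral periods, so we can round it as in \eqref{eq:round}. By \eqref{eq:average}, we have $\zeta^0_e\in\{0,\sigma_e\}$. Replacing $\omega'$ by $2\zeta^0-\sigma$, we may assume that $\omega'$ has values $\pm1$.

The forms $\xi$ and $\eta$ in \eqref{eq:xieta} now have values in $\{0,\pm1\}$ and disjoint supports. Let $f:\tilde V\to\mathbb{Z}$ be a primitive of $\xi$, and consider
\[
\xi^{(m)}:=\delta\left\lfloor\frac{f+m}{s}\right\rfloor,\qquad m=0,1,\dots,s-1.
\]
Each $\xi^{(m)}$ is a closed form on $G$ with periods $(1,0)$. An edge along which $f$ increases from $j-1$ to $j$ lies in its support exactly when $s$ divides $j+m$. The supports of these $s$ forms are therefore disjoint subsets of the support of $\xi$. By Proposition \ref{prop:lower}(a), each of them contains a non-contractible cycle of $G^*$. If $t>0$, the form $\eta$ gives $t$ further cycles in the same way. In total we have $s+t=d$ edge-disjoint cycles.

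For arbitrary $G$, subdivide every edge once. The new graph is bipartite with systole $2d$, and its dual is $G^*$ with every edge doubled. The first part gives the required $2d$ cycles.
\end{proof}

\begin{example}\label{ex:K5}
Let $G=Q/\Lambda$ with $\Lambda=\mathbb{Z}\,(3,1)+\mathbb{Z}\,(-1,3)$. Its graph is $K_5$ and $d=d^*=3$. All faces are squares, so the parity of the length of a cycle is a cohomology class modulo $2$. A shortest odd cycle has $3$ edges, and $4$ edges are needed to meet all odd cycles. Since $3\cdot4>10$, the width--length inequality fails for this class.

Our construction runs as follows. Take $z_0=(3,1)$ and $\omega=\delta x$. The basis of Proposition \ref{prop:key} is $\gamma_1=(1,-3)$, $\gamma_2=(2,4)$, and $(s,t)=(1,2)$. The form $\omega'=-(\delta x+2\,\delta y)/5$ has periods $(1,-2)$. On the edge vectors $(1,1)$ and $(1,-1)$, the form $\xi$ takes the values $1/5$ and $3/5$, while $\eta$ takes the values $4/5$ and $2/5$. Inequality \eqref{eq:chain} reads
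\[
10=\|\xi\|_1+\|\eta\|_1=4+6\ \ge\ 1\cdot3+2\cdot3.
\]
\end{example}

\section{Other surfaces and matchable codes}\label{sec:other}

Let $S$ now be any closed connected surface with $k:=\dim H_1(S,\mathbb{F}_2)\ge1$. We define $d$ and $d^*$ as the least lengths of cycles of $G$ and $G^*$ that are nontrivial in $H_1(S,\mathbb{F}_2)$. These are the two distances of the associated surface code. On the torus they agree with our earlier definition.

For the projective plane and the Klein bottle, \eqref{eq:main} follows from known results. In an Eulerian graph on either surface, the maximum number of edge-disjoint one-sided cycles equals the minimum number of edges meeting all one-sided cycles \cite{Lins,SchKlein}. In $G$, such a set of edges supports a cocycle representing the first Stiefel--Whitney class, so it has at least $d^*$ elements. Applying the theorem to $G$ with doubled edges gives $2|E|\ge2d^*d$. With Theorem \ref{thm}, the inequality is thus established for every surface with $k\le2$.

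For large $k$ there is a stronger estimate. Delfosse \cite{Delfosse} obtained it with $\min(d,d^*)^2$ in place of $dd^*$ and a constant depending on the degrees. Our proof applies the random partition of C\u{a}linescu, Karloff and Rabani \cite{CKR} to a system of shortest paths, an idea of Lee and Sidiropoulos \cite{LS}. We also use a consequence of the girth bound of Bollob\'as and Szemer\'edi \cite{BS}: there is an absolute constant $C_0$ such that a graph with $m$ edges and cycle space of dimension $k\ge1$ has a cycle of length at most $C_0\,m\log(k+1)/k$.

\begin{proposition}\label{prop:genus}
There is an absolute constant $C$ such that every cellular decomposition of $S$ satisfies
\[
k\,d\,d^*\le C\,|E|\log^2(k+1).
\]
In particular, \eqref{eq:main} holds whenever $k$ is sufficiently large.
\end{proposition}

\begin{proof}
We first find a set $X\subset E$ that meets every nontrivial cycle of $G$ and satisfies
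\begin{equation}\label{eq:hitting}
|X|\le 12\,(2+\log 2k)\,|E|/d.
\end{equation}
If $d\le6$, take $X=E$. Otherwise put $R=d/12$ and fix a breadth-first spanning tree with root $o$. Choose $k$ edges whose fundamental cycles form a basis of $H_1(S,\mathbb{F}_2)$. Let $P_1,\dots,P_{2k}$ be the tree paths from $o$ to their endpoints.

Pick $r,u\in[0,R]$ and an ordering of these paths, all uniformly and independently. Give each vertex $i$ two labels. The first is the earliest path within distance $r$ of $i$, or ``none'' if there is no such path. The second is $\lfloor(\dist(o,i)+u)/R\rfloor$. Let $X$ consist of the edges whose endpoints differ in some label.

A cycle avoiding $X$ has constant labels. If its first label is ``none'', it is disjoint from the $k$ fundamental cycles. It is then trivial, because the intersection form is non-degenerate. Otherwise any two of its vertices lie within distance $R$ of points on the same shortest path from $o$, and these two points are less than $3R$ apart. So the vertices of the cycle have pairwise distances less than $5R$. Joining one of them to all the others by shortest paths writes the cycle as a sum of closed walks of length less than $10R+1<d$. It is again trivial.

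Fix an edge. The second labels of its endpoints differ with probability at most $1/R$. Number the paths so that their distances from the nearer endpoint are $a_1\le\dots\le a_{2k}$. Suppose the first labels differ, and let the $m$-th path be the earliest one in the random order with $a_m\le r$. Then $a_m\le r<a_m+1$, and this path precedes those numbered $1,\dots,m-1$. For given $m$, these conditions hold with probability at most $1/(mR)$. Summing over $m$ and over the edges shows that \eqref{eq:hitting} holds for some outcome.

Every class in $H^1(S,\mathbb{F}_2)$ vanishes on the cycles avoiding $X$, so it has a representative supported in $X$. Equivalently, the cycles of $G^*$ contained in $X$ generate $H_1(S,\mathbb{F}_2)$. Let $Y\subset X$ be minimal with this property. No nonzero element of the cycle space of $Y$ in $G^*$ is null-homologous, since otherwise one of its edges could be removed from $Y$. Hence this cycle space has dimension $k$, and each of its cycles has at least $d^*$ edges. The girth bound gives $d^*\le C_0|X|\log(k+1)/k$. Combining this with \eqref{eq:hitting} proves the claim.
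\end{proof}

We expect \eqref{eq:main} to hold for the finitely many remaining surfaces as well, but we do not have a proof. The argument of Proposition \ref{prop:key} uses that the period space is two-dimensional.

Finally, we remove the surface from the hypotheses. Call a qubit stabilizer code \emph{matchable} if it has a generating set of checks such that every single-qubit $X$ error and every single-qubit $Z$ error anticommutes with at most two of them. For a CSS code we require each of these checks to be of type $X$ or of type $Z$. The passage from such CSS codes to surfaces is familiar (compare \cite{Wang}), and we include the argument. The doubling in part (b) is from \cite{KP}.

\begin{theorem}\label{thm:matchable}
\leavevmode
\begin{enumerate}[(a)]
\item Every matchable CSS code of length $n$ encoding one or two qubits satisfies $n\ge d_Xd_Z$.
\item Every matchable stabilizer code with parameters $[[n,1,D]]$ satisfies $n\ge D^2/2$.
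\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $d_X,d_Z\ge2$. If a qubit lies in no check of one type, the single-qubit operator of the other type commutes with all checks and is therefore a stabilizer. Such a qubit can be discarded. After doing so repeatedly, we adjoin the product of all $X$-checks and the product of all $Z$-checks, and drop empty checks. Each qubit now lies in exactly two checks of each type. Let $G$ be the graph whose vertices are the $X$-checks and whose edges are the qubits.

Suppose the support of an $X$-check can be split into two nonempty parts, each meeting every $Z$-check in an even number of qubits. Split the corresponding vertex into $v'$ and $v''$ accordingly. There are two cases.

If the $X$-operator on one part is a nontrivial logical operator, then so is the $X$-operator on every cut separating $v'$ from $v''$. Each path from $v'$ to $v''$ supports a $Z$-operator that commutes with the original checks and anticommutes with this logical operator. Menger's theorem gives $d_X$ edge-disjoint paths of length at least $d_Z$, and we are done.

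Otherwise both parts are stabilizers, and we replace the check by them without changing the code. We treat the $Z$-checks in the same way, with the two types exchanged. After finitely many steps, either we are done or no check can be split.

In the latter case each $Z$-check is a simple cycle of $G$. Attach a disk along each of them, so that every edge lies on two disks. The link of each vertex is a union of circles. It is connected, since a proper component would give a splitting of the $X$-check. Thus the code is the surface code of a closed surface, possibly disconnected, whose first homology has dimension $1$ or $2$. Applying \eqref{eq:main} to a component with nontrivial homology proves (a).

(b) Let $(A\,|\,B)$ be the binary check matrix. The checks commute, so $AB^T+BA^T=0$. Hence the matrices $H_X=(A\,|\,B)$ and $H_Z=(B\,|\,A)$ define a CSS code of length $2n$ encoding two qubits. It is matchable, as each column has weight at most two. Up to exchanging the two halves, its nontrivial logical operators of either type are the binary vectors of the nontrivial logical operators of the original code. Each has weight at least $D$, so (a) gives $2n\ge D^2$.
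\end{proof}

For every odd $D\ge3$ there is a cyclic code with parameters $[[(D^2+1)/2,1,D]]$, beginning with the five-qubit code \cite{KDP,SY}. Each of its qubits is acted on by $X$ in two checks and by $Z$ in two checks, so it is matchable. By Theorem \ref{thm:matchable}(b), these codes are the shortest matchable codes that encode one qubit with distance $D$.

\end{document}
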